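\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\begin{document}

\title{On group actions on ALE spaces and\\
desingularizations of Calabi-Yau orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An {\it ALE space} is a complete hyperk\"ahler 4-manifold $Y$ with one
end, modelled on $\C^2/H$ for a finite subgroup $H$ of $SU(2)$. If $H$
is normal in a finite group $G\subset SU(3)$, one can begin to
desingularize $\C^3/G$ by replacing $\C\times\C^2/H$ with $\C\times Y$
and dividing by $K=G/H$. For this the action of $K$ must carry over to
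$\C\times Y$.

Joyce \cite[Th.~3.1]{Joyc} determined when it does. The answer is a
linear condition on the periods of $Y$, twisted by elements of the
{\it Weyl group} $W$ of the singularity. Different twists explain why
one orbifold can have desingularizations with different Betti numbers.
In this paper we give a short proof of Joyce's theorem, which appears
below as Theorem~\ref{main}.

The difficulty is to realize elements of $W$ by isometries between
ALE spaces, with control at infinity and on cohomology. Joyce starts
from the construction and Torelli theorem of Kronheimer
\cite{Kron1,Kron2}. He indicates that the isometries he needs come
from an extension of that theory, without giving details, and leaves
the converse to the reader. The Torelli theorem is proved by
compactifying twistor spaces and using the deformation theory of
Kleinian singularities. A recent proof by Kotani \cite{Kota} uses
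twistor spaces and Poisson deformations.

The Weyl group can also be approached through {\it reflection
functors}. Crawley-Boevey and Holland \cite{CBH} and Maffei \cite{Maff}
construct these algebraically. Nakajima \cite{Naka1,Naka2} obtains
hyperk\"ahler isometries of quiver varieties, first from instanton
moduli spaces and later from their ADHM description. Robles-Llana and
Ro\v cek \cite{RLR} compare K\"ahler potentials, and Kruglyak and Roiter
\cite{KrRo} define reflections of Hilbert space representations by
completing an isometry to a unitary matrix. The idea of changing the
data at one vertex of the diagram at a time comes from this work.

Our observation is that near infinity in an ALE space a reflection is
given by one formula,
\[
u\,(P-\eta)^{1/2}\longmapsto u\,(P+\eta)^{1/2},
\]
where the left side is the polar decomposition of a square matrix and
$\eta$ is constant. A single identity between 1-forms shows both that
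this map reflects the periods and that it is an isometry. Its behaviour
at infinity can be read off, and analytic continuation extends it over
the rest of the manifold. Uniqueness, and with it the group law,
follows by integrating a differential inequality inwards from infinity.

Thus the existence and uniqueness of the action, and its effect on
cohomology, need only Kronheimer's construction of the spaces, with no
Torelli theorem, twistor theory or theory of reflection functors. For
the converse we also quote, as Joyce does, Kronheimer's result that his
construction gives every ALE space. This is contained in the case
$K=\{1\}$ of the converse, and we do not reprove it. We use it in a
form that says nothing about group actions or about maps at infinity.

Section 2 fixes notation and states the results we quote. In \S 3 we
study isometries of ALE spaces, and in \S 4 we deduce Joyce's theorem.
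Section 5 works out the formulae for $\C^3/\Z_4$.

\section{ALE spaces and Weyl groups}

Let $H\subset SU(2)$ be finite and nontrivial, and let $X$ be the
minimal resolution of $\C^2/H$. It is simply-connected, and its
exceptional curves $E_1,\dots,E_n$ are the vertices of a Dynkin diagram
$\Gamma$ with root lattice $H_2(X,\Z)$. The roots are the classes of
square $-2$, and the Weyl group $W$ is generated by the reflections
$s_k(\delta)=\delta+(\delta\cdot E_k)E_k$. The automorphism group of the
lattice is $\Aut(\Gamma)\ltimes W$, with projection $\pi$ to
$\Aut(\Gamma)$. For $w$ in this group let $\rho(w)\alpha=\alpha\circ w$
be the dual map on cohomology, so that $f^*=\rho(f_*)$ for a
diffeomorphism $f$.

The curves $E_j$ correspond canonically to the nonidentity conjugacy
classes of $H$ \cite{ItRe}, and to its nontrivial irreducible
representations $R_j$ \cite{GSV,McKa}. So an element $\tau$ of the
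normalizer $N$ of $H$ in $U(2)$ permutes these three sets in the same
way. We call this permutation $\psi(\tau)\in\Aut(\Gamma)$. Let $R_0$ be
the trivial representation, and put $E_0=-\sum_{j\ge1}(\dim R_j)E_j$.
The McKay correspondence says that
\begin{equation}
\C^2\otimes R_k=\bigoplus_{j=0}^na_{jk}R_j,\qquad\text{where}\quad
a_{jk}=E_j\cdot E_k+2\delta_{jk}.
\label{mckay}
\end{equation}

An {\it ALE space asymptotic to} $\C^2/H$ is a complete connected
hyperk\"ahler 4-manifold, with a chart identifying the complement of a
compact set with the complement of a ball in $\C^2/H$. In this chart
the metric differs from the Euclidean one by a tensor whose $l^{\rm th}$
derivatives are $O(r^{-4-l})$, and the forms $\omega=\omega_1$ and
$\Omega=\omega_2+i\omega_3$ tend to the standard ones. Here
$\omega_1,\omega_2,\omega_3$ are the three K\"ahler forms.

We now recall Kronheimer's construction. Let $R=\bigoplus_jV_j\otimes
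R_j$ be the regular representation of $H$, so that $\dim V_j=\dim R_j$,
and set
\[
M=(\C^2\otimes\End R)^H,\qquad \cG=U(R)^H=\prod_{j=0}^nU(V_j).
\]
Let $I_1$ be multiplication by $i$ on $M$, let $I_2$ be the tensor
product of the quaternionic structure of $\C^2$ with $A\mapsto A^*$, and
let $I_3=I_1I_2$. Then $M$ is flat hyperk\"ahler, and $\cG$ acts on it by
conjugation. Its K\"ahler forms are $d\theta_a$, where
$\theta_a=\frac12\langle I_am,dm\rangle$. The moment maps are obtained
by evaluating these invariant 1-forms on the vector fields $\xi\cdot m$,
for $\xi=(\xi_j)$ in the Lie algebra of $\cG$.

For $\zeta=(\alpha,\beta)\in H^2(X,\R)\times H^2(X,\C)$ write
$\alpha=\zeta_1$ and $\beta=\zeta_2+i\zeta_3$. Define $\Lambda_\zeta$ to
be the set of $m\in M$ such that
\begin{equation}
\theta_a(\xi\cdot m)=c\sum_{j=0}^n\zeta_a(E_j)\im\tr\xi_j
\qquad\text{for all $\xi$ and $a=1,2,3$,}
\label{level}
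\end{equation}
and put $X_\zeta=X_{\alpha,\beta}=\Lambda_\zeta/\cG$. Here $c\ne0$ is a
real constant which normalizes the periods. Let $U$ be the set of
$\zeta$ with $\zeta(\delta)\ne0$ for every root $\delta$. It is
connected and simply-connected, as its complement is a finite union of
subspaces of codimension three. Finally, define $\iota:\C^2\to M$ by
\[
\iota(x)=|H|^{-1/2}\sum_{h\in H}hx\otimes p_h,
\]
where $p_h$ is the projection onto the basis vector $h$ of $R$. The
following is proved in \cite[\S\S 2--4]{Kron1}. The charts in $(iii)$
are those of the proof of Proposition~3.14 there.

\begin{thm}[Kronheimer]\label{kron1}
$(i)$ The map $\iota$ induces a homeomorphism $\C^2/H\to X_0$.

$(ii)$ For $\zeta\in U$ the group $\cG/U(1)$ acts freely on the manifold
$\Lambda_\zeta$, and the $d\theta_a$ descend to the K\"ahler forms
$\omega_a$ of an ALE space $X_\zeta$. These spaces form a smooth fibre
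bundle over $U$ with fibre $X$, and $[\omega_a]=\zeta_a$.

$(iii)$ The charts $\Phi_\zeta(x)$ at infinity are defined and smooth in
$(\zeta,x)$ for $|\zeta|/|x|^2$ small, with $\Phi_0(x)=[\iota(x)]$ and
$\Phi_{t^2\zeta}(tx)=t\,\Phi_\zeta(x)$ for $t>0$. If $\alpha$ is positive
on $E_1,\dots,E_n$, then $X_{\alpha,0}$ is $X$ itself, and
$\Phi_{\alpha,0}$ inverts the resolution map.
\end{thm}

We use $(ii)$ to identify the homology of each $X_\zeta$ with that of
$X$. By $(iii)$,
\begin{equation}
t^{-1}\Phi_\zeta(tx)\longrightarrow[\iota(x)]\quad\text{in $M/\cG$
as $t\to\infty$,}
\label{cone}
\end{equation}
locally uniformly in $x\ne0$. The next result, from \cite{Kron2}, is
needed only for the last sentence of Theorem~\ref{main}.

\begin{thm}[Kronheimer]\label{kron2}
Every ALE space asymptotic to $\C^2/H$ admits an isometry preserving
$\omega$ and $\Omega$ onto $X_\zeta$, for some $\zeta\in U$.
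\end{thm}

\section{Isometries of ALE spaces}

Let $f:Y\to Y'$ be an isometry between ALE spaces asymptotic to
$\C^2/H$, and let $L\in O(4)$ normalize $H$. We call $f$ {\it asymptotic
to} $L$ if, in the charts, the distance from $f(x)$ to $Lx$ in $\C^2/H$
tends to zero at infinity. This determines $L$ up to $H$, and is
compatible with composition and inverses.

\subsection{Behaviour at infinity}

As $r$ is comparable with the distance from a base point, $r\circ f$ is
comparable with $r$. Outside a large ball $f$ lifts to a map $F$ between
open subsets of $\R^4$, with $dF$ bounded. Writing $\gamma,\gamma'$ for
the Christoffel symbols of the two metrics, we have
\begin{equation}
\partial^2F=dF\circ\gamma(x)-\gamma'(F(x))(dF,dF).
\label{chris}
\end{equation}
A function whose gradient is $O(r^{-1-p})$, with $p>0$, is a constant
plus $O(r^{-p})$, as one sees by integrating along rays and great
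circles. The right side of \eqref{chris} is $O(r^{-5})$. Hence
$dF=L+O(r^{-4})$ and $F=Lx+b+O(r^{-3})$ for some $L\in O(4)$ and
$b\in\R^4$. For each $h\in H$ there is $h'\in H$ with $F(hx)=h'F(x)$, so
that $Lh=h'L$ and $h'b=b$. Therefore $L$ normalizes $H$, and $b=0$
because $H$ fixes no nonzero vector.

Suppose next that $Y=Y'$ and $L=1$, and put $\epsilon(x)=F(x)-x$. Then
\eqref{chris} and the mean value theorem give
$|\partial^2\epsilon|\le Cr^{-5}(|\epsilon|+|d\epsilon|)$. Let $\mu(t)$ be
the supremum of $|\epsilon|+|d\epsilon|$ on $r\ge t$. Since $\epsilon$
and $d\epsilon$ tend to zero, integrating twice along rays from infinity
gives $\mu(t)\le C't^{-3}\mu(t)$. So $\mu(t)=0$ for large $t$, and $f$ is
the identity, being an isometry which fixes an open set. Applying this
to $f_2^{-1}f_1$ shows that two isometries asymptotic to the same $L$
are equal.

Finally, a parallel form is determined by its limit at infinity. We have
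proved:

\begin{prop}\label{rigid}
Every isometry $f:Y\to Y'$ is asymptotic to some $L$, and is the only
isometry $Y\to Y'$ asymptotic to $L$. We have $f^*\omega'=\omega$ if and
only if $L\in U(2)$, and in that case $f^*\Omega'=\det L\cdot\Omega$.
\end{prop}

The first paragraph above is the usual comparison of asymptotic charts;
see Bartnik \cite{Bart}. Differentiating \eqref{chris} shows that the
$l^{\rm th}$ derivatives of $F-L$ are $O(r^{-3-l})$, so nothing changes
if this stronger decay is built into the word `asymptotic'.

For an isometry $f:X_\zeta\to X_{\zeta'}$ we can find $L$ from
\eqref{cone}, which gives
\begin{equation}
[\iota(Lx)]=\lim_{t\to\infty}t^{-1}f(\Phi_\zeta(tx)).
\label{findL}
\end{equation}

\subsection{Linear symmetries}

Let $\tau\in N$, and let $\hat\tau$ be the unitary map of $R$ which
permutes its basis by $h\mapsto\tau h\tau^{-1}$. The map
$T(x\otimes A)=\tau x\otimes\hat\tau A\hat\tau^{-1}$ preserves $M$, and
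\[
T^*\theta_1=\theta_1,\qquad
T^*(\theta_2+i\theta_3)=\det\tau\cdot(\theta_2+i\theta_3),\qquad
T\iota(x)=\iota(\tau x).
\]
It normalizes $\cG$, permuting the factors $U(V_j)$ according to
$\psi(\tau)$. So \eqref{level} and \eqref{findL} give the following
well-known symmetry (compare \cite[\S 2]{DPW}).

\begin{prop}\label{linear}
Let $\zeta\in U$ and $\tau\in N$, and define $\zeta'\in U$ by
$\rho(\psi(\tau))\zeta'=(\alpha,\det\tau\cdot\beta)$. Then $T$ induces an
isometry $X_\zeta\to X_{\zeta'}$ asymptotic to $\tau$.
\end{prop}

\subsection{Reflections}

Fix $k\in\{1,\dots,n\}$, and put $V=V_k$ and $V'=\bigoplus_ja_{jk}V_j$.
By \eqref{mckay} we have $a_{kk}=0$ and $\dim V'=2\dim V$, and
$M\cong\bigoplus_{j,l}a_{jl}\Hom(V_l,V_j)$ as a unitary representation
of $\cG$. Thus the scalars in $U(V)$ act on $M$ with weights $-1,0,1$.
The space of weight $-1$ is $\Hom(V,V')$, and the antilinear map $I_2$
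exchanges it with the space of weight $1$. Write
\[
m=Z_1+I_2Z_2+m_0,\qquad Z_1,Z_2\in\Hom(V,V'),
\]
where $m_0$ is fixed by $U(V)$, and form the {\it square} matrix
$Z=(Z_1\;Z_2):V\otimes\C^2\to V'$. Then $I_a$ acts by $Z\mapsto iZe_a$,
where
\[
e_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
e_3=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}
\]
are anticommuting involutions of the factor $\C^2$. Hence
\begin{equation}
\theta_a=\tfrac12\im\tr(e_aZ^*dZ)+\tfrac12\langle I_am_0,dm_0\rangle.
\label{theta}
\end{equation}

Put $\eta_a=c\,\zeta_a(E_k)$ and $\eta=\sum_a\eta_ae_a$. For
$\xi=iq\in\mathfrak u(V)$, equation \eqref{level} reads
$-\frac12\tr\bigl(Z^*Z(q\otimes e_a)\bigr)=\eta_a\tr q$. Expanding $Z^*Z$
in terms of $1,e_1,e_2,e_3$, we see that on $\Lambda_\zeta$
\begin{equation}
Z^*Z=P-\eta,
\label{ZZ}
\end{equation}
where $P=P(m)$ is Hermitian and acts on the factor $V$ only.

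Let $\zeta\in U$, so that $\eta$ is invertible, and let
$\Lambda_\zeta^\circ\subset\Lambda_\zeta$ be the open set where $Z$ is
invertible. The matrices $P\pm\eta$ commute and have the same
eigenvalues, so on $\Lambda_\zeta^\circ$ both are positive. Put
$B_\pm=(P\pm\eta)^{1/2}$. Then $Z=uB_-$ with $u$ unitary, and we define a
smooth $\cG$-equivariant map $S:\Lambda_\zeta^\circ\to M$ by
\[
S(uB_-,m_0)=(uB_+,m_0).
\]
We claim that on $\Lambda_\zeta^\circ$
\begin{equation}
S^*\theta_a-\theta_a=\eta_a\im\tr(u^*du).
\label{key}
\end{equation}
Indeed, for $Z=uB$ with $B=B_\pm$ the trace in \eqref{theta} is
$\tr(Be_aB\,u^*du)+\tr(e_aB\,dB)$. As $\eta e_a+e_a\eta=2\eta_a$, it is
enough to show that
\[
B_+eB_+-B_-eB_-=\eta e+e\eta\qquad\text{and}\qquad\im\tr(eB\,dB)=0
\]
for every real linear combination $e$ of the $e_a$. Both $B$ and $dB$
are Hermitian and commute with $\eta$, and by linearity there are two
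cases to check.
\begin{itemize}
\item If $e=\eta$, the first equation is $\eta(B_+^2-B_-^2)=2\eta^2$. The
second holds because $\eta B$ and $dB$ are Hermitian.
\item If $e$ anticommutes with $\eta$, then $eB_\pm=B_\mp e$, so that
$B_+eB_+=B_+B_-e=B_-eB_-$. Also $eB\,dB$ anticommutes with $\eta$, and so
has trace zero.
\end{itemize}

Now evaluate \eqref{key} on the vector field $\xi\cdot m$. Since $u$
transforms as a map $V\otimes\C^2\to V'$, the form $\tr(u^*du)$ takes the
value $\sum_ja_{jk}\tr\xi_j-2\tr\xi_k=\sum_j(E_j\cdot E_k)\tr\xi_j$.
Therefore
\[
\theta_a\bigl(\xi\cdot S(m)\bigr)=
c\sum_j\zeta_a\bigl(E_j+(E_j\cdot E_k)E_k\bigr)\im\tr\xi_j,
\]
which says that $S$ maps $\Lambda_\zeta^\circ$ to
$\Lambda_{\zeta'}^\circ$, where $\zeta'=\rho(s_k)\zeta$. Passing from
$\zeta$ to $\zeta'$ changes the sign of $\eta$, so the same construction
gives an inverse. The right side of \eqref{key} is
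$\eta_a\,d\arg\det u$, which is closed, so $S^*d\theta_a=d\theta_a$. As
the three K\"ahler forms determine the metric, $S$ induces an isometry
$\Lambda_\zeta^\circ/\cG\to\Lambda_{\zeta'}^\circ/\cG$.

Its domain contains a neighbourhood of infinity. By \eqref{cone} we need
only check that $Z$ is invertible at $\iota(x)$ for $x\ne0$. There
$Z^*Z=P$ by \eqref{ZZ}, so the subgroup $U(\ker P)$ of $U(V)$ fixes
$\iota(x)$. But an element of $\cG$ fixing $\iota(x)$ is diagonal on $R$,
since the points $hx$ are distinct, and is then scalar, since it
commutes with $H$. As $U(V)$ acts trivially on $V_0$, this forces
$\ker P=0$.

Between complete, simply-connected, real analytic Riemannian manifolds,
any isometry of connected open subsets extends to a global isometry
\cite[Ch.~VI, Cor.~6.4]{KoNo}. The spaces $X_\zeta$ are real analytic by
construction, so our isometry extends from the end of $X_\zeta$ to the
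whole space. Finally $|S(m)-m|=|B_+-B_-|$ is bounded, because $B_\pm$ are
commuting positive matrices whose squares differ by $2\eta$. So
\eqref{findL} shows that the extension is asymptotic to the identity.
Since the $s_k$ generate $W$, we have proved:

\begin{prop}\label{weyl}
For $\zeta\in U$ and $v\in W$ there is an isometry
$X_{\rho(v)\zeta}\to X_\zeta$ asymptotic to the identity.
\end{prop}

\subsection{The action on homology}

The intersection form embeds $H_2(X,\Z)$ in $H^2(X,\Z)$, and the quotient
$D$ is the weight lattice modulo the root lattice. Each $s_k$ acts
trivially on $D$, whereas $\Aut(\Gamma)$ acts faithfully
\cite[Planches]{Bour}. In detail, for $A_n$ ($n\ge2$) and $E_6$ it inverts
$\Z_{n+1}$ and $\Z_3$, for $D_n$ it permutes the three end vertices,
which give the three nonzero elements of $D$, and otherwise it is
trivial.

Let $f:X_\zeta\to X_{\zeta'}$ be an isometry asymptotic to $\tau\in N$.
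It preserves orientation, so $w=f_*$ lies in $\Aut(\Gamma)\ltimes W$. By
Poincar\'e duality and the exact sequence of a pair, restriction to the
end embeds $D$ in $H^2(S^3/H,\Z)$. This embedding is the same for all
the $X_\zeta$ and for $X$, by Theorem \ref{kron1}$(iii)$ and the
connectedness of $U$. On the end, both $f$ and the lift of $\tau$ to $X$
are homotopic to $\tau$. So $w$ and $\psi(\tau)$ act alike on $D$.
Together with Proposition \ref{rigid} this gives
\begin{equation}
\pi(w)=\psi(\tau)\qquad\text{and}\qquad
\rho(w)\zeta'=(\alpha,\det\tau\cdot\beta).
\label{cond}
\end{equation}

Conversely, suppose that $\zeta,\zeta',\tau$ and $w$ satisfy
\eqref{cond}, and write $w=v\,\psi(\tau)$ with $v\in W$. Propositions
\ref{linear} and \ref{weyl} give isometries
\[
X_\zeta\longrightarrow X_{\rho(v)\zeta'}\longrightarrow X_{\zeta'}
\]
whose composition $f$ is asymptotic to $\tau$. Then $f_*$ also satisfies
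\eqref{cond}, so $f_*=v'\psi(\tau)$ with $v'\in W$ and
$\rho(v')\zeta'=\rho(v)\zeta'$. A generic linear combination of
$\zeta'_1,\zeta'_2,\zeta'_3$ lies in an open Weyl chamber, and so has
trivial stabilizer in $W$. Hence $v'=v$, and we obtain:

\begin{prop}\label{all}
Let $\zeta,\zeta'\in U$, $\tau\in N$ and $w\in\Aut(\Gamma)\ltimes W$.
There is an isometry $X_\zeta\to X_{\zeta'}$ asymptotic to $\tau$ and
inducing $w$ on homology if and only if \eqref{cond} holds.
\end{prop}

\section{Group actions and Calabi-Yau orbifolds}

We now take up the situation of \cite[\S 3]{Joyc}. Let $G\subset SU(3)$
be finite, and let $H$ be the stabilizer of a nonzero vector in $\C^3$.
Assume that $H$ is nontrivial and normal, and put $K=G/H$. Then $G$
preserves the splitting $\C^3=\C\oplus\C^2$ in which $\C$ is the fixed
line of $H$. So each $g\in G$ is a pair $(\sigma,\tau)\in U(1)\times N$
with $\sigma\det\tau=1$. Define $\phi(gH)=\sigma$ and
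$\psi(gH)=\psi(\tau)$. As $\phi$ is injective, $K$ is cyclic. In
particular pull-back defines an action of $K$ on forms and cohomology.
We use this action, so that $gH$ multiplies the form $dz$ on $\C$ by
$\sigma$, as in \cite{Joyc}.

Let $Y$ be an ALE space asymptotic to $\C^2/H$, and give $\C\times Y$ the
product Calabi-Yau structure. Call an action of $K$ on $\C\times Y$
{\it admissible} if it preserves this structure and is asymptotic to the
action on $\C\times\C^2/H$. The second condition means that for each $g$
and $z$, the distance from $gH\cdot(z,y)$ to $(\sigma z,\tau y)$ tends to
zero as $y\to\infty$.

A parallel vector field on $Y$ has derivative $O(r^{-5})$ in the chart,
so it tends to an $H$-invariant vector and must vanish. Hence the
parallel vector fields on $\C\times Y$ span exactly $T\C$. Every isometry
of $\C\times Y$ therefore preserves $T\C$ and $TY$, and is a product. So
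an admissible action has the form
\begin{equation}
gH\cdot(z,y)=(\sigma z,f_g(y)),
\label{split}
\end{equation}
where $f_g$ is an isometry of $Y$ asymptotic to $\tau$. By Proposition
\ref{rigid} there is at most one such action.

Conversely, suppose such an isometry $f_g$ exists for each $g\in G$. By
the uniqueness in Proposition \ref{rigid}, it depends only on $gH$, and
$f_{gg'}=f_gf_{g'}$. The same proposition gives $f_g^*\omega=\omega$ and
$f_g^*\Omega=\sigma^{-1}\Omega$, so \eqref{split} preserves the K\"ahler
form and $dz\wedge\Omega$. Thus it is an admissible action.

Now take $Y=X_\zeta$, and apply Proposition \ref{all} with $\zeta'=\zeta$.
It shows that a homomorphism $\chi:K\to\Aut(\Gamma)\ltimes W$ is induced
on $H_2(X,\Z)$ by an admissible action if and only if
$\pi\circ\chi=\psi$ and
\begin{equation}
\rho(\chi(gH))\alpha=\alpha,\qquad
\phi(gH)\cdot\rho(\chi(gH))\beta=\beta\qquad\text{for all $gH\in K$.}
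\label{period}
\end{equation}

Finally, let $Y$ be any ALE space for which $\C\times Y$ has an
admissible action. Theorem \ref{kron2} gives an isometry
$Y\to X_{\zeta'}$ preserving $\omega$ and $\Omega$. By Proposition
\ref{rigid} it is asymptotic to some $L\in N\cap SU(2)$. Composing with
the isometry of Proposition \ref{linear} for $L^{-1}$, we get an
isomorphism $Y\to X_\zeta$ asymptotic to the identity. This carries the
given action to an admissible action on $\C\times X_\zeta$, and the
previous paragraph applies to its action $\chi$ on homology. This
completes the proof of Joyce's theorem \cite[Th.~3.1]{Joyc}.

\begin{thm}\label{main}
Let $\chi:K\to\Aut(\Gamma)\ltimes W$ be a homomorphism with
$\pi\circ\chi=\psi$, and let $(\alpha,\beta)\in U$ satisfy
\eqref{period}. Then $\C\times X_{\alpha,\beta}$ carries exactly one
action of $K$ which preserves its Calabi-Yau structure and is asymptotic
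to the action on $\C\times\C^2/H$. This action induces $\rho\circ\chi$ on
$H^2(X_{\alpha,\beta},\R)$. Conversely, if\/ $Y$ is an ALE space
asymptotic to $\C^2/H$ and $\C\times Y$ carries such an action, then for
some $\chi$ and $(\alpha,\beta)$ as above there is an isomorphism
$Y\cong X_{\alpha,\beta}$, asymptotic to the identity, which identifies
the two actions.
\end{thm}

\section{An example}

Let $G\cong\Z_4$ be generated by $(\sigma,\tau)=(-1,i)$, as in
\cite[\S 4.1]{Joyc}. Then $H=\{\pm1\}$ and $K\cong W\cong\Z_2$. The space
$M$ consists of the complex $2\times2$ matrices $Z$, on which $\cG$ acts
by phases, and $T(Z)=iZe_1$. Here $P$ is a number and
$B_+B_-=|\det Z|$, so $S(Z)=|\det Z|\,(Z^*)^{-1}$. Up to a phase this is
\[
\begin{pmatrix}y_1&y_2\\y_3&y_4\end{pmatrix}\longmapsto
\begin{pmatrix}\bar y_4&-\bar y_3\\-\bar y_2&\bar y_1\end{pmatrix},
\]
which displays the extension across $\det Z=0$. There are two choices of
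$\chi$.

\begin{itemize}
\item[(a)] If $\chi$ is trivial then \eqref{period} says $\beta=0$, and
the generator of $K$ acts on $X_{\alpha,0}$ by $T$. It fixes $[Z]$
exactly when a column of $Z$ vanishes. These points form a copy of
$\mathbb{CP}^1$.
\item[(b)] If $\chi$ is nontrivial then \eqref{period} says $\alpha=0$,
and the generator acts on $X_{0,\beta}$ by $S\circ T$, which up to a
phase is $(y_1,y_2,y_3,y_4)\mapsto(\bar y_4,\bar y_3,-\bar y_2,-\bar y_1)$.
This map is antilinear with square $-1$, so it preserves no complex
line, and $K$ acts freely.
\end{itemize}

These are the two actions from which Joyce obtains topologically
distinct desingularizations of $\C^3/\Z_4$.

\begin{thebibliography}{99}

\bibitem{Bart} R. Bartnik, {\it The mass of an asymptotically flat
manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{Bour} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres
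4, 5 et 6, Hermann, Paris, 1968.

\bibitem{CBH} W. Crawley-Boevey and M.P. Holland, {\it Noncommutative
deformations of Kleinian singularities}, Duke Math. J. 92 (1998),
605--635.

\bibitem{DPW} S. Dwivedi, D. Platt and T. Walpuski, {\it Associative
submanifolds in Joyce's generalised Kummer constructions},
arXiv:2202.00522.

\bibitem{GSV} G. Gonzalez-Sprinberg and J.-L. Verdier, {\it Construction
g\'eom\'etrique de la correspondance de McKay}, Ann. Sci. \'Ecole Norm.
Sup. 16 (1983), 409--449.

\bibitem{ItRe} Y. Ito and M. Reid, {\it The McKay correspondence for
finite subgroups of $SL(3,\C)$}, in Higher-dimensional complex varieties
(Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem{Joyc} D. Joyce, {\it On the topology of desingularizations of
Calabi-Yau orbifolds}, arXiv:math/9806146.

\bibitem{KoNo} S. Kobayashi and K. Nomizu, {\it Foundations of
differential geometry}, vol.~I, Interscience, New York, 1963.

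\bibitem{Kota} R. Kotani, {\it A Torelli-type theorem for hyperk\"ahler
quotients}, arXiv:2608.08680.

\bibitem{Kron1} P.B. Kronheimer, {\it The construction of ALE spaces as
hyper-K\"ahler quotients}, J. Diff. Geom. 29 (1989), 665--683.

\bibitem{Kron2} P.B. Kronheimer, {\it A Torelli-type theorem for
gravitational instantons}, J. Diff. Geom. 29 (1989), 685--697.

\bibitem{KrRo} S.A. Kruglyak and A.V. Roiter, {\it Locally-scalar
representations of graphs in the category of Hilbert spaces},
arXiv:math/0307163.

\bibitem{Maff} A. Maffei, {\it A remark on quiver varieties and Weyl
groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 649--686.

\bibitem{McKa} J. McKay, {\it Graphs, singularities, and finite groups},
Proc. Symp. Pure Math. 37 (1980), 183--186.

\bibitem{Naka1} H. Nakajima, {\it Instantons on ALE spaces, quiver
varieties, and Kac-Moody algebras}, Duke Math. J. 76 (1994), 365--416.

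\bibitem{Naka2} H. Nakajima, {\it Reflection functors for quiver
varieties and Weyl group actions}, Math. Ann. 327 (2003), 671--721.

\bibitem{RLR} D. Robles-Llana and M. Ro\v cek, {\it Quivers, quotients,
and duality}, arXiv:hep-th/0405230.

\end{thebibliography}
\end{document}
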